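\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Speeds and stable tails of invasion waves]{Admissible speeds and stable tails of invasion waves in a two-prey one-predator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves in which one of two strong-weak competing preys invades the habitat of the other prey and of a predator. When the two preys diffuse at the same rate, we show that the state left behind by any such wave is determined by the signs of the two invasion rates, with no other condition on the parameters. We also prove that, in the waves of Chen, Giletti and Guo, the weak prey replaces the strong one whenever co-existence is impossible, a question they left open. Next, the linear speed is shown to be minimal for arbitrary growth rates if the interaction matrix is diagonally stable and no species diffuses more than twice as fast as the invader. Finally, linear determinacy fails in general: for some parameters the set of wave speeds is not even an interval.
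\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the system
\be\label{main}
\begin{cases}
u_t=d_1u_{xx}+r_1uf_1,& f_1:=1-u-kv-b_1w,\\
v_t=d_2v_{xx}+r_2vf_2,& f_2:=1-hu-v-b_2w,\\
w_t=d_3w_{xx}+r_3wf_3,& f_3:=-1+au+av-w,
\end{cases}
\ee
for $x\in\R$ and $t>0$, where $u,v$ are two competing preys and $w$ is a predator. All parameters are positive, and we always assume that
\[
a>1,\qquad h<1<k.
\]
Thus $v$ is the strong competitor when the predator is absent.

Chen, Giletti and Guo \cite{CGG} constructed waves in which one prey invades the habitat of the other two species. Their results on the speeds of these waves, and on the state left behind, require a number of restrictions on the parameters. Our purpose is to find out which of these restrictions can be removed.

\subsection{The ODE system}
We use throughout the notation
\[
\alpha:=a-1,\qquad B_l:=1+ab_l,\qquad \tau:=\frac{1+b_1}{1+b_2},\qquad \sigma:=1-\tau,
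\]
and the identities $\tau b_2=b_1+\sigma$ and $\tau B_2=B_1+\alpha\sigma$. The semi-co-existence states are
\[
E^*=(u^*,0,w^*)=\Big(\frac{1+b_1}{B_1},0,\frac{\alpha}{B_1}\Big),\qquad
E_*=(0,v_*,w_*)=\Big(0,\frac{1+b_2}{B_2},\frac{\alpha}{B_2}\Big).
\]
The invasion rates of the missing preys are $\beta^*:=f_2(E^*)$ and $\beta_*:=f_1(E_*)$. A direct computation gives
\be\label{key}
f_1+\sigma f_3-\tau f_2=\epsilon_1u+\epsilon_2v,
\ee
where
\[
\epsilon_1:=\alpha\sigma-(1-h)\tau=-\frac{\tau\beta^*}{u^*},\qquad
\epsilon_2:=\alpha\sigma-(k-1)=\frac{\beta_*}{v_*}.
\]
The interaction matrix is
\[
A:=\begin{pmatrix}1&k&b_1\\ h&1&b_2\\ -a&-a&1\end{pmatrix},
\qquad\text{and}\qquad \tau\det A=(\epsilon_2-\epsilon_1)B_1-(k-1)\epsilon_1 .
\]
It is called \emph{diagonally stable} if $\sum_l c_lX_l(AX)_l$ is a positive definite quadratic form for some $c_1,c_2,c_3>0$.

If $\beta^*>0$ and $\beta_*>0$, then $\det A>0$ and there is a unique positive equilibrium $E_c=(u_c,v_c,w_c)$. Indeed $u_c=B_2\beta_*/\det A$, $v_c=B_1\beta^*/\det A$ and $w_c=w_*+a(1-h)u_c/B_2$. If exactly one of $\beta^*,\beta_*$ is positive, then \eqref{key} rules out a positive equilibrium. The natural outcome of an invasion is therefore
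\[
E_\infty:=\begin{cases}
E_c&\text{if }\beta^*>0,\ \beta_*>0,\\
E_*&\text{if }\beta^*>0\ge\beta_*,\\
E^*&\text{if }\beta_*>0\ge\beta^*.
\end{cases}
\]

\subsection{The notion of a traveling wave}
We treat both invasions at once. Let $E=(e_1,e_2,e_3)$ be the invaded state, $i$ the index of the alien prey and $j$ that of the aboriginal prey:
\[
(E,i,j,\beta)=(E^*,2,1,\beta^*)\quad\text{or}\quad(E_*,1,2,\beta_*).
\]
We always assume that $\beta>0$. A \emph{wave invading $E$ with speed $s$} is a bounded positive solution $\phi=(\phi_1,\phi_2,\phi_3)$ on $\R$ of
\be\label{TWS}
d_l\phi_l''-s\phi_l'+r_l\phi_lf_l(\phi)=0,\qquad l=1,2,3,
\ee
such that $\phi(-\infty)=E$. Its limit at $+\infty$, if it exists, is the \emph{stable tail}. We also write $(u,v,w)$ for $\phi$, and we set
\[
s_E:=2\sqrt{d_ir_i\beta},\qquad M_1:=k+b_1(2a-1),\qquad M_2:=h+b_2(2a-1).
\]

In \cite[Theorems 2.1 and 2.2]{CGG}, waves are constructed under the assumptions
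\be\label{old}
r_i\beta\ge r_jM_j\quad\text{and}\quad
\begin{cases}
d_i\ge\max\{d_j,d_3\},\ \ r_i\beta\ge r_3&\text{if }s>s_E,\\
d_3/2<d_1=d_2\le d_3,\ \ (2-d_3/d_i)r_i\beta\ge r_3&\text{if }s=s_E.
\end{cases}
\ee
These cover the whole range $s\ge s_E$ only when $d_1=d_2=d_3$. The stable tail is shown there to be $E_c$ if this state exists and
\be\label{oldc}
k\sqrt{b_2/b_1}+h\sqrt{b_1/b_2}<2,
\ee
and to be $E_*$ if $\beta_*<0$ and
\be\label{olds}
b_2(2a-1)<1-h-1/a .
\ee
The convergence to $E^*$ of a wave invading $E_*$ is left open. For related three-species problems we refer to \cite{CG,GNOW}, and to \cite{GG} for forced waves of a system like \eqref{main} with $b_1=b_2$ and equal diffusivities. For two competing species, the comparison principle is available and the speeds form a half-line \cite{K}. Its endpoint may or may not be the linear speed; see \cite{LLW,HH,HS} and, for recent work, \cite{MXZ}.

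Our basic tool is Volterra's entropy \cite{Goh}, which was applied to entire solutions in \cite{DGGS,CGG}. For other uses of entropies in propagation problems, see \cite{GS}, where exponential weights appear, and \cite{SX}. We add three ingredients. First, the absence of a wave forces the existence of a solution on a half-line, which a weighted entropy can exclude. Second, when $d_1=d_2$ we use a convex Lyapunov function which is not a sum of one-species terms. Third, for the weak alien prey we combine \eqref{key} with estimates on logarithmic derivatives.

The main results are stated in Section~\ref{sec:main}. Waves are constructed in Section~\ref{sec:ex}, and their stable tails are studied in Section~\ref{sec:tail}. Section~\ref{sec:non} deals with non-existence. Two algebraic lemmas are verified in Section~\ref{sec:ver}.

\section{Main results}\label{sec:main}

We begin with the admissible speeds.

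\begin{theorem}\label{th:ex}
There is no wave invading $E$ with speed $s<s_E$, and there is one for each $s\ge2\sqrt{d_ir_i}$. There is one for each $s\ge s_E$ provided that $\max\{d_j,d_3\}\le2d_i$ and one of the following holds:
\begin{enumerate}[\rm(i)]
\item $A$ is diagonally stable;
\item $(2-d_j/d_i)r_i\beta\ge r_j(M_j-1)$ and $(2-d_3/d_i)r_i\beta\ge r_3$.
\end{enumerate}
\end{theorem}

The non-existence statement is essentially \cite[Theorem 2.3]{CGG}. Condition (i) puts no restriction on the growth rates. Either line of \eqref{old} implies the hypotheses of case (ii), and hence gives all speeds $s\ge s_E$. The gain from $M_j$ to $M_j-1$ was already observed for forced waves in \cite{GG}.

To describe the stable tail, let $\hat A$ be the matrix $A$ with $h,k$ replaced by
\[
\hat h:=\min\{h,1-\alpha\sigma/\tau\},\qquad \hat k:=\min\{k,1+\alpha\sigma\}.
\]
Note that $\hat A=A$ when $E_\infty=E_c$.

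\begin{theorem}\label{th:tail}
Let $\phi$ be any wave invading $E$. Then $\liminf_{z\to\infty}\phi_l(z)>0$ for $l=i,3$. Moreover, $\phi(+\infty)=E_\infty$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $d_1=d_2$;
\item $\beta^*\le0$, $d_2\le d_1$ and $r_1\beta_*\ge r_2M_2$;
\item $b_1\ge b_2$; or $\hat A$ is diagonally stable; or $\beta^*\le0$ and $\alpha\sigma\ge1+b_1$.
\end{enumerate}
\end{theorem}

Case (a) involves no condition on the coupling parameters, the growth rates or $d_3$. The inequalities $d_2\le d_1$ and $r_1\beta_*\ge r_2M_2$ in (b) are contained in \eqref{old}. Hence (b) answers the open question of \cite{CGG} for all the waves constructed there: if there is no co-existence state, the weak alien prey replaces the strong one.

\begin{remark}
Case (c) contains both stable tail results of \cite{CGG}. Under \eqref{oldc}, $A$ is diagonally stable with weights $(1/b_1,1/b_2,1/a)$; in particular Theorem~\ref{th:ex}(i) applies as well. Next assume $\beta_*<0<\beta^*$, \eqref{olds} and $b_1<b_2$. Since $\sigma<b_2$, the number $\delta:=2-h-\hat k$ lies in $(ab_2,1)$. With weights $(1,1,(b_1+b_2)/(2a))$, the form associated with $\hat A$ is
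\[
\big(1-\tfrac\delta4\big)(X_1+X_2)^2+\tfrac\delta4(X_2-X_1)^2+\tfrac{b_2-b_1}2(X_2-X_1)X_3+\tfrac{b_1+b_2}{2a}X_3^2,
\]
which is positive definite.
\end{remark}

One might hope that waves exist for all $s\ge s_E$ without any hypothesis, or at least for all $s$ above some minimal speed. Both statements are false.

\begin{theorem}\label{th:gap}
There are parameters with $\beta^*>0>\beta_*$, and speeds $s_1<s_2$, such that a wave connecting $E^*$ to $E_*$ exists for $s=s_1$ and for all large $s$, but no wave invades $E^*$ with speed $s_2$.
\end{theorem}

Two questions remain open. We do not identify the stable tail when $d_1\ne d_2$ and neither (b) nor (c) holds. Nor do we have a necessary and sufficient condition for the set of speeds to be $[s_E,\infty)$.

\section{Existence of solutions to \eqref{TWS}}\label{sec:ex}

\subsection{Preliminaries}
In this section and the next, $s>0$. By the maximum principle, a bounded nonnegative solution of \eqref{TWS} on $\R$ takes its values in
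\[
\mathcal B:=[0,1]^2\times[0,2a-1].
\]
We consider $\mathcal B$-valued solutions on intervals $(z_0,\infty)$, with $z_0\ge-\infty$. Each component is either positive or identically zero. If it is positive, then $p_l:=\phi_l'/\phi_l$ solves
\be\label{ric}
d_lp_l'=sp_l-d_lp_l^2-r_lf_l .
\ee
A large value of $|p_l|$ leads to blow-up within a short distance, so $p_l$ is bounded on $(z_0+1,\infty)$.

\begin{lemma}\label{la:ric}
Assume that $f_l\le\Gamma$ on $(z_0,z_1)$, where $0<4d_lr_l\Gamma\le s^2$. Let $\lambda_-$ be the smaller root of $d_l\lambda^2-s\lambda+r_l\Gamma$, and let $\lambda\in[\lambda_-,s/(2d_l)]$. If $p_l(z)\ge\lambda$ at some point $z$, then $p_l\ge\lambda$ on $[z,z_1)$. If $z_1=\infty$, then $p_l<\lambda_-$ everywhere.
\end{lemma}

\begin{proof}
The constant $\lambda$ is a subsolution of \eqref{ric}, and $\phi_l$ is bounded.
\end{proof}

For a solution defined on $(-1,\infty)$, we write $\la F\ra:=\int_0^TF\,dz$ and $\|F\|^2:=\la F^2\ra$. The notation $F\preceq G$ means that $F\le G+C$ with $C$ independent of $T$, and $F\simeq G$ means that $F\preceq G\preceq F$.

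Let $G$ be a Lipschitz function such that $G(x)/x$ is nondecreasing for $x>0$, and let $\Psi'(x)=G(x)/x$. If $\phi_l>0$, then
\be\label{ent}
r_lG(\phi_l)f_l=\big[s\Psi(\phi_l)-d_lG(\phi_l)p_l\big]'+d_l\Psi''(\phi_l)(\phi_l')^2 .
\ee
Since $\Psi$ is convex, it is bounded below on bounded intervals. Therefore
\be\label{basic}
\la G(\phi_l)f_l\ra\succeq0,\qquad\text{and also}\qquad\la\phi_lf_l\ra\simeq0 .
\ee
This applies to $G(x)=x-m$ for any $m\ge0$, and to $G\equiv-1$. We shall often use that a square integrable function with bounded derivative tends to $0$.

\begin{lemma}\label{la:two}
If one component of $\phi$ vanishes identically, then $\phi$ converges at $+\infty$ to an equilibrium. The same is true for bounded nonnegative solutions $(x,w)$ of the two-species system with rates $f=m-x-bw$ and $\tilde f=m'+ax-w$, where $b>0$ and $m,m'\in\R$.
\end{lemma}

\begin{proof}
The latter system has a nonnegative equilibrium $(\bar x,\bar w)$ at which $f,\tilde f\le0$. Then
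\be\label{pp}
a(x-\bar x)f+b(w-\bar w)\tilde f\le-a(x-\bar x)^2-b(w-\bar w)^2,
\ee
and \eqref{basic} gives the convergence when both species are present. A single species is treated in the same way. For the two preys alone, we use
\[
uf_1+(v-1)f_2\le-u^2-(1+h)u(v-1)-(v-1)^2.\qedhere
\]
\end{proof}

Let $H_l(x):=x-e_l-e_l\ln(x/e_l)\ge0$ for $l=j,3$, and $H_i(x):=x$. These are the functions $\Psi$ associated with $G(x)=x-e_l$. The next lemma is a variant of \cite[Lemma 4.2]{DGGS}, and does not use the sign of $\beta$.

\begin{lemma}\label{la:rig}
{\rm(1)} If $\phi_i$ is integrable on a half-line on which $\phi_j,\phi_3$ have positive infima, then $\phi\to E$ along this half-line.

{\rm(2)} If $\phi_i\equiv0$ and $\phi(z_0)=E$, where $z_0\ge-\infty$, then $\phi\equiv E$.
\end{lemma}

\begin{proof}
Let $c_j=a$, $c_3=b_j$ and
\[
\mathcal H:=\sum_{l=j,3}\frac{c_l}{r_l}\big[sH_l(\phi_l)-d_l(\phi_l-e_l)p_l\big].
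\]
By \eqref{ent} and \eqref{pp}, $\mathcal H'\le-a(\phi_j-e_j)^2-b_j(\phi_3-e_3)^2+C\phi_i$. In (1), $\mathcal H$ is bounded and the claim follows. In (2), $\phi(+\infty)=E$ by the proof of Lemma~\ref{la:two}. Thus $\mathcal H$ vanishes at both ends, and so $\phi\equiv E$.
\end{proof}

\subsection{An alternative}
By a \emph{half-wave} we mean a solution $\phi:[0,\infty)\to\mathcal B$ of \eqref{TWS} with $\phi(0)=E$ and $\phi_i'(0)>0$. It is positive on $(0,\infty)$, and $p_i(0^+)=+\infty$.

For $\rho\in(0,1)$, there is a solution $\phi^\rho:[0,\infty)\to\mathcal B$ with $\phi^\rho_i(0)=\rho$ and $\phi^\rho_l(0)=e_l$ for $l\ne i$. Indeed, $0$ and $\Omega:=(1,1,2a-1)$ are a pair of lower and upper solutions. As usual (cf.\ \cite{Ma,CGG}), one applies Schauder's theorem on $[0,L]$ to the map $\psi\mapsto\phi$ defined by
\[
-d_l\phi_l''+s\phi_l'+C\phi_l=C\psi_l+r_l\psi_lf_l(\psi),
\]
with $C$ large and with the upper solution as Dirichlet datum at $L$. Then one lets $L\to\infty$.

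\begin{proposition}\label{pr:alt}
If $\phi^\rho\to E$ locally uniformly along some sequence $\rho\to0$, then there is a wave invading $E$. Consequently, for each $s>0$ there is either a wave or a half-wave.
\end{proposition}

\begin{proof}
Fix a closed ball centered at $E$ in which $f_i\ge\beta/2$ and the components $j,3$ are positive. Since $\la f_i\ra\preceq0$, the solution $\phi^\rho$ reaches the boundary of this ball at a first point $z_\rho$. By assumption $z_\rho\to\infty$. A subsequence of $\phi^\rho(\cdot+z_\rho)$ converges to a solution $\phi$ on $\R$ which lies in the ball for $z\le0$, with $\phi(0)\ne E$.

Integrating the $i$-th equation shows that $\phi_i\in L^1(-\infty,0)$. Lemma~\ref{la:rig} then gives $\phi(-\infty)=E$ and $\phi_i\not\equiv0$. Thus $\phi$ is a wave.

For the last statement, let $\phi^0$ be a limit of $\phi^\rho$ as $\rho\to0$. If $\phi_i^0\equiv0$, then $\phi^0\equiv E$ by Lemma~\ref{la:rig}. Otherwise $(\phi^0_i)'(0)>0$, and $\phi^0$ is a half-wave.
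\end{proof}

\subsection{The existence statements of Theorem~\ref{th:ex}}
If $s\ge2\sqrt{d_ir_i}$, then Lemma~\ref{la:ric} with $\Gamma=1$ excludes half-waves, so a wave exists. Now let $s\ge s_E$ and $\max\{d_j,d_3\}\le2d_i$. Set $\lambda:=\sqrt{r_i\beta/d_i}$. Then
\[
\omega_l:=\frac{s\lambda-d_l\lambda^2}{r_l}\ge\Big(2-\frac{d_l}{d_i}\Big)\frac{r_i\beta}{r_l}\ge0,\qquad\text{and in particular }\omega_i\ge\beta.
\]

\emph{Case {\rm(i)}.} Suppose that $\phi$ is a half-wave, and let $X:=\phi-E$. The functions $y_l:=H_l(\phi_l)\ge0$ have bounded derivatives, and satisfy $y_l(0)=0\le y_l'(0)$. By \eqref{ent}, $r_lX_lf_l\ge sy_l'-d_ly_l''$. Hence
\[
\int_0^\infty X_lf_l\,e^{-\lambda z}dz\ge\omega_l\int_0^\infty y_l\,e^{-\lambda z}dz\ge\int_0^\infty X_lf_l(E)\,e^{-\lambda z}dz .
\]
Since $f(\phi)-f(E)=-AX$, this says that $\int_0^\infty X_l(AX)_le^{-\lambda z}dz\le0$ for each $l$. Diagonal stability forces $X\equiv0$, a contradiction. So a wave exists.

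\emph{Case {\rm(ii)}.} Let $\theta(z):=\min\{1,\rho e^{\lambda z}\}$ and, as in \cite{CGG,GG},
\[
\underline\phi:=(1-\theta)E,\qquad \overline\phi:=(1-\theta)E+\theta\Omega .
\]
Since the $f_l$ are affine, any $\psi$ with $\underline\phi\le\psi\le\overline\phi$ satisfies
\begin{align*}
f_i(\psi)&\le\beta&&\text{if }\psi_i=\overline\phi_i,&
f_l(\psi)&\le0&&\text{if }\psi_l=\overline\phi_l,\ l=j,3,\\
f_j(\psi)&\ge-(M_j-1)\theta&&\text{if }\psi_j=\underline\phi_j,&
f_3(\psi)&\ge-\theta&&\text{if }\psi_3=\underline\phi_3 .
\end{align*}
Where $\theta<1$ we have $d_l\theta''-s\theta'=-r_l\omega_l\theta$, with $\omega_i\ge\beta$, $\omega_j\ge\max\{0,M_j-1\}$ and $\omega_3\ge1$. Also, the corner of $\theta$ is concave. Hence $\underline\phi,\overline\phi$ are generalized lower and upper solutions, and $\phi^\rho$ can be constructed between them. Then $\phi^\rho\to E$ locally uniformly, and Proposition~\ref{pr:alt} applies. \qed

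\section{Asymptotic behavior of the stable tail}\label{sec:tail}

Throughout this section $\phi$ is a wave invading $E$. We use that $s\ge s_E>0$, which is proved independently in Subsection~\ref{sec:slow}.

\subsection{Some general estimates}\label{sec:pers}
The equations $\phi_l'=p_l\phi_l$ and \eqref{ric} form an autonomous system for $(\phi,p)$, which also makes sense when some $\phi_l$ vanish. We shall need the following fact.

\begin{quote}
$(*)$ For a system with at most two species present, as in Lemma~\ref{la:two}, every compactly supported invariant probability measure is carried by rest points.
\end{quote}

Indeed, almost every orbit is recurrent by Poincar\'e's theorem. Along such an orbit the densities converge, hence are constant. Then each $p_l$ is a recurrent solution of an autonomous scalar equation, and is constant too.

The persistence statement now follows by a classical argument (cf.\ \cite{Sch}). Let $\varpi:=1/2$ if $i=2$, and $\varpi:=\sigma$ if $i=1$; in the latter case $0<k-1<\alpha\sigma$. The equilibria with $\phi_i\phi_3=0$ are $0$, $(1,0,0)$, $(0,1,0)$ and $E$. At each of them $f_i+\varpi f_3>0$.

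Set $\Lambda_l:=(s\ln\phi_l-d_lp_l)/r_l$ and $\Lambda:=\Lambda_i+\varpi\Lambda_3$. By \eqref{ric}, $\Lambda$ is Lipschitz and $\Lambda'\ge f_i+\varpi f_3$. Suppose that $\inf_{z\ge0}\Lambda=-\infty$. Then there are intervals, with lengths tending to $\infty$, on which $\Lambda\le-n$ and across which $\Lambda$ goes from $-n$ to $-2n$. A limit of the averages of $(\phi,p)$ over these intervals is an invariant measure carried by $\{\phi_i\phi_3=0\}$. The mean of $f_i+\varpi f_3$ for this measure is nonpositive, contrary to $(*)$. Hence $\phi_i$ and $\phi_3$ have positive infima on $[0,\infty)$.

Applying Lemma~\ref{la:rig} (for the state $E^*$) to the limits of translates of $\phi$, we deduce:
\be\label{enough}
\text{if }E=E_*\text{ and }v(+\infty)=0,\text{ then }\phi(+\infty)=E^*.
\ee

\subsection{The case of arbitrary diffusivities}\label{sec:c}
We prove Theorem~\ref{th:tail}(c). Let
\[
X:=\phi-E_\infty,\qquad g_1:=f_1+(k-\hat k)v,\qquad g_2:=f_2+(h-\hat h)u,\qquad g_3:=f_3 .
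\]
The numbers $\hat h,\hat k$ are chosen so that $g(E_\infty)=0$, that is, $g=-\hat AX$. For each $l$, either $g_l=f_l$, or $X_l=\phi_l$ and $g_l\ge f_l$. Thus \eqref{basic} yields
\be\label{Xg}
\la X_lg_l\ra\succeq0,\qquad l=1,2,3 .
\ee
If $\hat A$ is diagonally stable, then $X\in L^2(0,\infty)$ and we are done.

If $b_1\ge b_2$, then $E_\infty=E_*$ and $f_1\le-X_1-X_2-b_2X_3$. We conclude from \eqref{basic} and
\[
X_1f_1+X_2f_2+\frac{b_2}aX_3f_3\le-X_1^2-(1+h)X_1X_2-X_2^2-\frac{b_2}aX_3^2 .
\]
This argument also applies to half-waves.

In the remaining case we use a nonlinear multiplier for the predator, an idea familiar from chemostat models \cite{WL}. The following lemma is verified in Section~\ref{sec:ver}.

\begin{lemma}\label{la:hinge}
Assume that $\beta^*\le0<\beta_*$ and $\alpha\sigma\ge1+b_1$. Let $L:=\max\{L_*,L^*\}$, where
\[
L_*(w):=\sigma-\frac{\tau b_2}{av_*}(w-w_*),\qquad L^*(w):=\frac{b_1}{au^*}(w^*-w).
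\]
Then there is $c>0$ such that, for all $u,v,w\ge0$,
\[
\Big(\frac u{u^*}-1\Big)f_1+\frac{\tau}{v_*}vf_2-L(w)f_3\le-cv .
\]
\end{lemma}

Since $-L(w)/w$ is increasing, \eqref{basic} gives $v\in L^1(0,\infty)$. Then \eqref{enough} completes the proof of (c).

\subsection{The case of equally diffusing preys}
We prove Theorem~\ref{th:tail}(a). Let $d_1=d_2=d$. By (c) we may assume that $b:=b_1/b_2<1$. Put
\[
\mu:=1-\hat hb>0,\qquad \nu:=\hat k-b>0,
\]
\[
W:=bg_2-g_1=\mu u+\nu v-(1-b)=\mu X_1+\nu X_2 .
\]
The key point is a fourth inequality to supplement \eqref{Xg}.

\begin{lemma}\label{la:fourth}
It holds that $\la Wg_2\ra\succeq0$.
\end{lemma}

\begin{proof}
Let $\xi=n_1u+n_2v-n_0$, where $n_0,n_1,n_2>0$. For $u,v>0$ define
\[
\Phi(u,v):=\max_{y\in\R}\Big\{n_1u\,\frac{1-e^{-r_1b_1y}}{r_1b_1}+n_2v\,\frac{1-e^{-r_2b_2y}}{r_2b_2}-n_0y\Big\}.
\]
This function is smooth and nonnegative. It is convex, being a maximum of affine functions. At the maximizer $y$,
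\[
r_1b_1u\Phi_u=n_1u(1-e^{-r_1b_1y}),\qquad r_2b_2v\Phi_v=n_2v(1-e^{-r_2b_2y}).
\]
These two numbers have the same sign, and their sum is $\xi$. Along the wave, $\Phi'=u\Phi_up_1+v\Phi_vp_2$ is therefore bounded, and by convexity
\[
s\Phi'-d\Phi''\le r_1u\Phi_uf_1+r_2v\Phi_vf_2\le\max\{\xi f_1/b_1,\ \xi f_2/b_2\}.
\]
Integration gives $\la\max\{\xi f_1,b\xi f_2\}\ra\succeq0$.

If $\hat h=h$, take $\xi=bf_2-f_1=W+(k-\hat k)v$. The maximum equals $b\xi f_2$, and $\la\xi f_2\ra\simeq\la Wg_2\ra$ by \eqref{basic}.

If $\hat h<h$, then $g_1=f_1$ and $bf_2-f_1=W-\delta u$, where $\delta:=b(h-\hat h)$. Take $\xi=W+\delta u$. Then $b\xi f_2=\xi f_1+W^2-\delta^2u^2$. The maximum is thus at most $\xi f_1+W^2=\delta uf_1+bWg_2$, and $\la uf_1\ra\simeq0$.
\end{proof}

The next lemma is also verified in Section~\ref{sec:ver}.

\begin{lemma}\label{la:alg}
Assume that $b<1$, that $\hat h+\hat k/b\ge0$, and that the hypotheses of Lemma~\ref{la:hinge} fail. Then there are $c_1,c_2,c_3,\lambda\ge0$ such that $\sum_lc_lX_lg_l+\lambda Wg_2$ is a negative definite form in $X$.
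\end{lemma}

Under these assumptions, \eqref{Xg} and Lemma~\ref{la:fourth} give $X\in L^2(0,\infty)$. The case of Lemma~\ref{la:hinge} is already settled. Finally, if $\hat h+\hat k/b<0$, then $E_\infty=E^*$, $\hat k=k$, and
\begin{align*}
\tfrac1bX_1f_1+vf_2+\tfrac{b_2}aX_3f_3
&=-\tfrac1bX_1^2-v^2-\tfrac{b_2}aX_3^2+\big(\hat h+\tfrac kb\big)u^*v-\big(h+\tfrac kb\big)uv\\
&\le-\tfrac1bX_1^2-v^2-\tfrac{b_2}aX_3^2 .
\end{align*}
Again $X\in L^2(0,\infty)$. This proves (a).

\subsection{The case of the alien weak competitor}
We prove Theorem~\ref{th:tail}(b). Here $E=E_*$ and $\epsilon_1\ge0$, $\epsilon_2>0$. By (c) we may assume that $\alpha\sigma<1+b_1$. Write $M:=M_2$, and note that $M>hu^*+b_2w^*\ge1$.

By \eqref{enough}, it suffices to rule out $\limsup_{z\to\infty}v>0$. Assume that this holds, and restrict $T$ to an unbounded set on which $v(T)$ is bounded away from $0$.

We introduce the constants
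\[
\epsilon_0:=\frac{\epsilon_1}{B_1},\quad \zeta:=\frac{\alpha\sigma}{B_1},\quad \kappa_0:=\frac{k-1}{B_1},\quad
q:=\frac{\alpha b_1}{B_1}=1-u^*,\quad \beta_0:=\frac{\zeta-\kappa_0}{1+\zeta},
\]
and $N:=1+4\epsilon_0+4\zeta+7q$. Then $0\le\epsilon_0\le\zeta<1$ and $0<\kappa_0<\zeta$. One computes
\be\label{consts}
\begin{gathered}
\tau(h+ab_2)=B_1(1+\epsilon_0),\qquad \tau M=B_1(1+\epsilon_0+\zeta+q),\\
\beta_*=(1+b_1)\beta_0\le\beta_0+q,\qquad \tau(4M-3)\ge B_1N,
\end{gathered}
\ee
where the last inequality uses $\tau\le1\le B_1(1-q)$.

Set $P_l:=sp_l/r_l$ and $\delta_l:=d_lr_l/s^2$. Then \eqref{ric} reads
\be\label{P}
f_l=P_l-\delta_lP_l^2-\frac{d_l}sP_l' .
\ee
We have $\la uP_1\ra\simeq\la vP_2\ra\simeq\la P_2\ra\simeq0$ and $\la P_1\ra\preceq0$. The hypotheses in (b) and $s\ge s_E$ give
\be\label{rates}
\delta_2\le\frac{d_1r_2}{s^2}\le\frac{\delta_1\beta_*}M\le\frac1{4M}.
\ee
Our aim is to bound
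\[
I:=\frac{\|P_1\|^2}{4\beta_*}\qquad\text{and}\qquad J:=\frac{\tau\|P_2\|^2}{4M}.
\]

\emph{Step 1: two basic estimates.} Integrating \eqref{key} and using \eqref{P}, we get
\[
\delta_1\|P_1\|^2+\epsilon_1\la u\ra+\epsilon_2\la v\ra\preceq\tau\delta_2\|P_2\|^2\le4\delta_1\beta_*J.
\]
Dividing by $4\delta_1\beta_*\le1$ yields
\be\label{budget}
I+\epsilon_1\la u\ra+\epsilon_2\la v\ra\preceq J .
\ee
Next, Lemma~\ref{la:ric} with $\Gamma=1$ gives $1-\delta_2P_2\ge\chi:=\frac12(1+\sqrt{1-1/M})$. Let $\psi$ differ from $hu+b_2w$ by an affine function of $v$. Multiplying \eqref{P} by $P_2$, we find
\[
\chi\|P_2\|^2\preceq\la P_2f_2\ra\simeq-\la P_2\psi\ra\le\frac\chi2\|P_2\|^2+\frac1{2\chi}\|\psi\|^2 .
\]
Since $4M\chi^2\ge4M-3$, it follows from \eqref{consts} that
\be\label{psi}
B_1NJ\preceq\tau^2\|\psi\|^2 .
\ee

\emph{Step 2: comparison with $E_*$.} Let $Y:=v-v_*$ and $Z:=w-w_*$. By \eqref{basic}, $\la aYf_2+b_2Zf_3\ra\succeq0$. Since $-huY-Y^2\le h^2u^2/4$, this gives
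\[
\|Z\|^2\preceq a\la uZ\ra+\frac{ah^2}{4b_2}\|u\|^2,\qquad\text{hence}\qquad
\la uZ\ra\preceq\Big(a+\frac{h^2}{4b_2}\Big)\|u\|^2,
\]
where we used $Z^2\ge2auZ-a^2u^2$. Also, $\la uf_1\ra\simeq0$ implies $b_1\la uZ\ra\preceq\la u\ra-\|u\|^2$. As $\tau b_2=b_1+\sigma$, we obtain
\[
\tau b_2\la uZ\ra\preceq\la u\ra+\big(a\sigma-1+\tfrac14\tau h\big)\|u\|^2 .
\]
Recalling that $\epsilon_1=a\sigma-1+\tau h$ and $u\le1$, we deduce
\[
\tau\|hu+b_2Z\|^2\preceq(2h+ab_2)\Big(\tau b_2\la uZ\ra+\frac{\tau h}2\|u\|^2\Big)\preceq(2h+ab_2)(1+\epsilon_1)\la u\ra .
\]
By \eqref{psi} and \eqref{consts}, $NJ\preceq(2+\epsilon_0)(1+\epsilon_1)\la u\ra$. We insert this in \eqref{budget}, using $\epsilon_1\ge\epsilon_0$ and $N\ge1+8\epsilon_0$. The result is
\be\label{76}
(1+\epsilon_0)^2I\preceq\frac{(1+\epsilon_0)(2+2\epsilon_0-7\epsilon_0^2)}{2+\epsilon_0}\,J\le\frac76J .
\ee
The last inequality amounts to $42x^3+30x^2-17x+2\ge0$ at $x=\epsilon_0$. For $x\ge0$ this cubic lies above its tangent $0.128+0.04x$ at $x=1/5$.

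\emph{Step 3: comparison with $E^*$.} Let
\[
\xi:=u-u^*+(1+\kappa_0)v,\qquad y:=w-w^*+a\kappa_0v,
\]
so that $f_1=-\xi-b_1y$ and $f_3=a\xi-y$. With $\gamma:=a\kappa_0/(\sigma(1+\kappa_0))$, identity \eqref{key} gives
\[
\gamma\xi f_1+yf_3=\gamma(u-u^*)f_1+(w-w^*)f_3+\frac{a\kappa_0}\sigma v(\tau f_2+\epsilon_1u+\epsilon_2v).
\]
By \eqref{basic}, it follows that $\gamma\|\xi\|^2+\|y\|^2\preceq(a-\gamma b_1)\la\xi y\ra$. Since $0<\gamma b_1<(k-1)/\sigma<\alpha$, we get
\[
0\le\|y\|^2\preceq a\la\xi y\ra\preceq a^2\|\xi\|^2,
\]
where the last step uses $2a\xi y\le y^2+a^2\xi^2$. Let
\[
\mathcal D:=-\la\xi f_1\ra=\big(\|\xi\|^2-\la\xi y\ra/a\big)+B_1\la\xi y\ra/a .
\]
Both terms on the right are $\succeq0$, and $\|\xi\|^2\preceq\mathcal D$. Moreover, because $h^2B_1\le(h+ab_2)^2$,
\[
\|h\xi+b_2y\|^2\preceq h^2\big(\|\xi\|^2-\la\xi y\ra/a\big)+(h+ab_2)^2\la\xi y\ra/a\preceq\frac{(h+ab_2)^2}{B_1}\mathcal D .
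\]
Thus \eqref{psi} and \eqref{consts} yield
\be\label{JD}
NJ\preceq(1+\epsilon_0)^2\mathcal D .
\ee

\emph{Step 4: conclusion.} Let $\varphi:=\xi-u=(1+\kappa_0)v-u^*$, so that $\varphi\le\kappa_0+q$. By \eqref{basic}, \eqref{P} and an integration by parts,
\[
\mathcal D\simeq-\la\varphi f_1\ra\simeq-\la\xi P_1\ra-(1+\kappa_0)\frac{d_1r_2}{s^2}\la vP_2P_1\ra+\delta_1\la\varphi P_1^2\ra .
\]
The first term is at most $\frac12\|\xi\|^2+2\beta_*I$, and the third is at most $(\kappa_0+q)I$. By \eqref{rates} and \eqref{consts}, the second is at most
\[
(1+\kappa_0)\sqrt{\frac{\beta_*IJ}{\tau M}}\le\sqrt{(1+\kappa_0)\beta_0IJ}\le\frac J4+(1+\kappa_0)\beta_0I .
\]
Therefore $\mathcal D\preceq\frac12J+[6\beta_0+2\kappa_0(1+\beta_0)+6q]I$. Combining this with \eqref{76} and \eqref{JD}, we obtain
\be\label{final}
NJ\preceq\Big[\tfrac12(1+\epsilon_0)^2+7\beta_0+\tfrac73\kappa_0(1+\beta_0)+7q\Big]J .
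\ee
Now $\zeta=(\beta_0+\kappa_0)/(1-\beta_0)$, and
\[
\tfrac12(1+\epsilon_0)^2\le\tfrac12+4\epsilon_0,\qquad
7\beta_0<\frac12+\frac{4\beta_0}{1-\beta_0},\qquad
\frac73(1+\beta_0)\le\frac4{1-\beta_0}.
\]
The middle inequality is $14\beta_0^2-7\beta_0+1>0$. Hence the bracket in \eqref{final} is strictly less than $N$, and $J$ is bounded. By \eqref{budget}, $v\in L^1(0,\infty)$, so that $v(+\infty)=0$. This contradiction completes the proof of Theorem~\ref{th:tail}. \qed

\section{Non-existence of traveling waves}\label{sec:non}

\subsection{Speeds below the linear speed}\label{sec:slow}
Let $\phi$ be a wave invading $E$. If $s\le0$, then for $z$ near $-\infty$ we have
\[
d_i\phi_i'(z)=s\phi_i(z)-r_i\int_{-\infty}^z\phi_if_i<0.
\]
This is impossible since $\phi_i(-\infty)=0<\phi_i$. If $0<s<s_E$, then \eqref{ric} gives $p_i'\le-c(1+p_i^2)$ near $-\infty$ for some $c>0$, so $p_i$ blows up. This completes the proof of Theorem~\ref{th:ex}.

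\subsection{A gap in the set of speeds}
We prove Theorem~\ref{th:gap}. The mechanism is that the predator starves ahead of the front. In a slow wave it returns at once, but in a faster wave it lags behind. The alien prey then depletes its competitor more strongly, and this raises the speed that the front requires.

For $\kappa$ large and $\varepsilon$ small, we take
\[
a=\tfrac32,\quad b_1=b_2=6,\quad h=1-\varepsilon,\quad k=1+\kappa,\quad D:=\big(1-\sqrt{0.34/\kappa}\big)^{-1},
\]
\[
r_1=r_2=r_3=d_1=1/\varepsilon,\qquad d_2=D\varepsilon,\qquad d_3=2\varepsilon .
\]
Then $u^*=0.7$ and $\beta^*>0>\beta_*$. By Subsection~\ref{sec:c}, all waves and half-waves converge to $E_*$ at $+\infty$.

Let $u_s:=1-s^2/(4D)$, so that $\kappa u_s^2/2=0.17$ when $s=2$. We choose $1<s_1<2<s_2<3$ so close to $2$ that
\be\label{window}
u_s>0\quad\text{and}\quad0.168\le\kappa u_s^2/2\le0.172\qquad\text{for }s=s_1,s_2 .
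\ee
Since waves exist for $s\ge2\sqrt D$, Theorem~\ref{th:gap} follows from Proposition~\ref{pr:alt} and the next result.

\begin{proposition}\label{pr:gap}
Fix $\kappa$ large enough. For all small $\varepsilon$, there is no half-wave with speed $s_1$ and no wave with speed $s_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit problem.} Fix $s$, and consider translates $(u_n,v_n,w_n)$ of waves or half-waves with $\varepsilon=\varepsilon_n\to0$. With $Q_l:=\varepsilon p_l$, the equations become $u''=\varepsilon su'-uf_1$ and
\be\label{fast}
\begin{aligned}
\varepsilon v'&=Q_2v,&\quad D\varepsilon Q_2'&=sQ_2-DQ_2^2-f_2,\\
\varepsilon w'&=Q_3w,&\quad 2\varepsilon Q_3'&=sQ_3-2Q_3^2-f_3 .
\end{aligned}
\ee
The functions $u_n'$, $u_n''$ are uniformly bounded. So are $Q_2,Q_3$, at distance at least $\varepsilon$ from the endpoint of a half-wave. Along a subsequence, $u_n\to u$ in $C^1_{loc}$, and $(v_n,w_n,Q_2,Q_3)$ generates a family of Young measures $m_z$. Denoting means with respect to $m_z$ by a bar, we have $u''=-u\bar f_1$ almost everywhere.

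For any smooth $\Theta$, the functions $\varepsilon\frac d{dz}\Theta(v_n,w_n,Q_2,Q_3)$ tend to $0$ in distributions. Hence, for almost every $z$, the measure $m_z$ is invariant for system \eqref{fast} in the variable $z/\varepsilon$, with $h=1$ and $u$ frozen at $u(z)$. By $(*)$, it is carried by rest points. At a rest point, $Q_2$ and $Q_3$ are real roots of the two quadratics in \eqref{fast}. Thus $f_2\le s^2/(4D)$ and $f_3\le s^2/8$ there.

Where $u<2/3$, this leaves three possible states:
\[
\begin{array}{llll}
\text{(O)}&(v,w)=(0,0),&f_1=1-u,&\text{only if }u\ge u_s;\\
\text{(V)}&(v,w)=(1-u,0),&f_1=-\kappa(1-u),&\text{only if }s\ge2;\\
\text{(C)}&(v,w)=(0.7-u,w^*),&f_1=-\kappa(0.7-u).&
\end{array}
\]
We shall also use the energy
\[
\mathcal E:=\frac{(u')^2}2+\int_0^uy(1-y)\,dy,\qquad\text{which satisfies}\quad\mathcal E'=uu'(k\bar v+6\bar w).
\]

\emph{Step 2: half-waves with speed $s=s_1$.} Suppose that they exist along a sequence $\varepsilon_n\to0$. Translate each of them so that $0$ is the first point where $hu_n=u_s$. To the left of this point, $f_2\le s^2/(4D)$. Since $p_2=+\infty$ at the left endpoint, Lemma~\ref{la:ric} gives $Q_2\ge s/(2D)$ there. Thus $\bar v=0$ for $z<0$.

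The limit $u$ is defined on $(z_-,\infty)$, where $-\infty\le z_-<0$, and $u(z_-)=0.7$ if $z_-$ is finite. Also $u\ge u_s=u(0)$ for $z<0$. On the maximal interval $(z_1,0)$ where $u<2/3$, only (O) occurs, so $u''=-u(1-u)\le-u_s/3$. This interval is therefore bounded, $u(z_1)=2/3$, and
\[
\mathcal E(0)=\mathcal E(z_1)\ge\int_0^{2/3}y(1-y)\,dy=\frac{10}{81}>0.7\times0.172 .
\]
By \eqref{window}, for $\kappa$ large we get $u'(0)<0$ and $u'(0)^2>0.7\kappa u_s^2$.

For $z>0$, as long as $u'<0$, only (C) occurs. Then $u''\le0.7\kappa u$, so $(u')^2-0.7\kappa u^2$ is nondecreasing. Hence $u'$ stays below a negative constant on $[0,\infty)$, which contradicts $u\ge0$.

\emph{Step 3: waves with speed $s=s_2$.} Suppose that they exist along a sequence $\varepsilon_n\to0$. We first claim that $\limsup_n\sup_\R(u_n+v_n)\le1$. Indeed, let $z_n$ be any points with $u_n(z_n)\to U$. A subsequence of $v_n(z_n+\varepsilon_n\,\cdot)$ converges to a bounded $V\ge0$ satisfying $DV''-sV'+V(1-U-V)\ge0$ on $\R$. Thus $V\le1-U$, which proves the claim. It follows that $f_3\le\frac12+o(1)<s^2/8$, and Lemma~\ref{la:ric} gives
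\be\label{slow}
Q_3\le s/4<1 .
\ee

Translate the waves so that $0$ is the last point where $u_n=u_s/2$. Where $u<u_s$, only (V) and (C) occur, so that
\be\label{convex}
u''\ge\kappa u(0.7-u)\ge\kappa u/2 .
\ee
Therefore $u$ is strictly convex on $[0,\infty)$ and decreases to $0$. Going to the left, it reaches the value $u_s$. We move the origin to that point. By \eqref{window} and \eqref{convex}, for $\kappa$ large,
\[
\mathcal E(0)\ge\kappa\int_0^{u_s}y(0.7-y)\,dy\ge0.11 .
\]
On the maximal interval $(z_-,\infty)$ where $u'<0$, the energy is nonincreasing. Since $u'(z_-)=0$, whether or not $z_-$ is finite, and $u\le1$, we have
\be\label{sixth}
\mathcal E\le1/6\qquad\text{on }(z_-,\infty).
\ee
Because $\int_0^{1/2}y(1-y)\,dy=1/12<0.11$, there is $z_1\in(z_-,0)$ with $u(z_1)=1/2$. Moreover $1/5\le|u'|\le1$ on $[z_1,0]$, and in particular $|z_1|\ge1/4$. The formula for $\mathcal E'$ then gives
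\[
\int_{z_1}^0\bar v\,dz\le\frac5{6ku_s}=O(\kappa^{-1/2}).
\]
On $[z_1,0]$ we have $v\ge1/5$ in states (V) and (C). Hence these states have total mass $O(\kappa^{-1/2})$ on this interval. In state (O) we have $f_3\le-1/4$. By \eqref{slow}, $Q_3$ is then the negative root of $2Q^2-sQ+f_3$, so $Q_3\le-1/13$. Consequently, for $\kappa$ large and $z\ge0$,
\[
\limsup_{n\to\infty}\varepsilon_n\ln w_n(z)\le\int_{z_1}^z\bar Q_3\,dz'\le-\frac1{60}+z .
\]
Thus $w_n\to0$ on $(0,1/60)$, where only (V) can occur. By \eqref{convex}, $u(1/60)\le u_se^{-\sqrt{\kappa/2}/60}$. It follows that
\[
\mathcal E(0)\ge\kappa\int_{u(1/60)}^{u_s}y(1-y)\,dy\ge0.168-o(1)\qquad\text{as }\kappa\to\infty .
\]
For $\kappa$ large this contradicts \eqref{sixth}. All conditions imposed on $\kappa$ are uniform over the speeds satisfying \eqref{window}, so the proof is complete.
\end{proof}

\section{Verification of the Lyapunov inequalities}\label{sec:ver}

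\subsection{Proof of Lemma~\ref{la:hinge}}
Let $x:=1-u/u^*\le1$, $x_+:=\max\{x,0\}$ and $y:=w^*-w$. Then $f_1=u^*x+b_1y-kv$ and $f_3=-au^*x+y+av$. The expression to be estimated equals
\[
-u^*x^2-b_1xy+L(au^*x-y)+v\Big[kx+\tau-a\sigma+a(L_*-L)-\frac{\tau v}{v_*}-\frac{\tau hu}{v_*}\Big].
\]
Since $k=a\sigma+\tau-\epsilon_2$ and $a\sigma\ge\tau$, we have $kx+\tau-a\sigma\le2\tau x_+-\epsilon_2x_+$. Also $v(2\tau x_+-\tau v/v_*)\le\tau v_*x^2$, and $\epsilon_2x_++\tau hu/v_*\ge c$ for some $c>0$. It is thus enough to show that
\[
R:=-Kx^2-b_1xy+L(au^*x-y)\le0,\qquad\text{where }K:=u^*-\tau v_*=a\sigma u^*v_* .
\]
If $L=L^*$, then $R=-Kx^2-L^*y\le0$.

Suppose now that $L=L_*>L^*$, and write $L_*=\sigma\varphi$. Put $\rho:=\alpha\sigma/(1+b_1)\ge1$. Then
\[
y=\varphi\,\frac{\rho K}\sigma+(1-\varphi)\frac{(\rho-1)K}{b_1+\sigma},\qquad
a\sigma u^*-\frac{b_1\rho K}\sigma=(1+\rho)K .
\]
Hence
\[
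au^*(L_*-L^*)=\varphi(1+\rho)K-(1-\varphi)\frac{b_1(\rho-1)K}{b_1+\sigma},
\]
and this forces $\varphi>0$. If $x<0$ and $\varphi\le1$, then $y>0$ and
\[
R=-Kx^2+au^*x(L_*-L^*)-L_*y\le0.
\]
In the other cases, let $\bar x:=(b_1x+\sigma\varphi)/(b_1+\sigma)$, which lies between $x$ and $\varphi$. We compute
\[
\frac RK=(x-\varphi)(\rho\varphi-x)-(\rho-1)(1-\varphi)\bar x\le(\rho-1)\big[\varphi(x-\varphi)-(1-\varphi)\bar x\big].
\]
If $0\le x\le\varphi\le1$, both terms in the bracket are nonpositive. If $\varphi\le x\le1$ or $\varphi\ge1$, then $(1-\varphi)\bar x\ge(1-\varphi)\varphi$, so the bracket is at most $\varphi(x-1)\le0$. \qed

\subsection{Proof of Lemma~\ref{la:alg}}
Put $\kappa:=\hat k-1$ and $\eta:=1-\hat h$, so that $\mu-\nu=\eta b-\kappa$. We have $0<\kappa\le\alpha\sigma\le\eta\tau$. Moreover $\kappa<\eta\tau$, because $\beta^*>0$ or $\beta_*>0$. Therefore
\[
m:=1-\hat h\hat k>0,\qquad
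\Delta:=\det\hat A=\frac{(\eta\tau-\kappa)B_1+\kappa(\eta\tau-\alpha\sigma)}\tau>0 .
\]
In both cases below we take $c_3=b_2/a$.

\emph{Case 1: $\kappa<\eta b$.} For $c_1\in[\eta/\mu,1/b]$, take $\lambda=(1-c_1b)/\mu\ge0$ and $c_2=1-\lambda\nu>0$. The form is then
\[
-\big[(\hat h+c_1\mu)X_1^2+(1+\hat h+c_1\nu)X_1X_2+X_2^2+c_3X_3^2\big],
\]
and $\hat h+c_1\mu\ge1$. The coefficient $1+\hat h+c_1\nu$ is less than $2$ at $c_1=\eta/\mu$, since $\nu<\mu$. It equals $\hat h+\hat k/b\ge0$ at $c_1=1/b$. So it lies in $[0,2)$ for some admissible $c_1$, and then the form is negative definite.

\emph{Case 2: $\kappa\ge\eta b$.} Take $c_1=\eta/\nu$ and $c_2=\kappa/\mu\ge bc_1$, and let $S:=c_1\hat k+c_2\hat h$. From
\begin{gather*}
mX_1=\hat kg_2-g_1+b_2\nu X_3,\qquad mX_2=\hat hg_1-g_2-b_2\mu X_3,\\
mg_3=a(\kappa g_2-\eta g_1)-\Delta X_3,
\end{gather*}
we see that $(g_1,g_2,X_3)$ are linear coordinates, and that
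\[
-m\sum_lc_lX_lg_l=c_1g_1^2-Sg_1g_2+c_2g_2^2+c_3\Delta X_3^2 .
\]

We claim that $S\ge0$. This is clear if $\hat h\ge0$. Otherwise $\beta^*<0<\beta_*$, $\hat k=k$, $\eta\tau=\alpha\sigma$ and $\tau|\hat h|=a\sigma-1$. Since $W(E^*)=0$ and $W(E_*)=-\beta_*<0$, we have $\nu/\mu\le u^*/v_*=1+\alpha\sigma/B_1$. By assumption $\alpha\sigma<1+b_1$, and so
\[
(a\sigma-1)\alpha\sigma\le(b_1+\sigma)\alpha\sigma\le B_1.
\]
Therefore
\[
\frac{c_2|\hat h|}{c_1k}=\frac\kappa k\cdot\frac{|\hat h|}\eta\cdot\frac\nu\mu
\le\frac{a\sigma-1}{1+\alpha\sigma}\Big(1+\frac{\alpha\sigma}{B_1}\Big)\le\frac{a\sigma}{1+\alpha\sigma}\le1,
\]
which proves the claim.

If $S<2bc_1$, then $S^2<4c_1c_2$ and we may take $\lambda=0$. If $S\ge2bc_1$, take $\lambda=(S-2bc_1)/m$. Then
\[
-m\Big(\sum_lc_lX_lg_l+\lambda Wg_2\Big)=c_1W^2+(\kappa-\eta b)g_2^2+c_3\Delta X_3^2 .
\]
This is positive definite when $\kappa>\eta b$. When $\kappa=\eta b$, its kernel is spanned by $X=(1,-1,0)$, at which $X_2g_2=-\eta<0$. It then suffices to increase $c_2$ slightly. \qed

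\begin{thebibliography}{99}

\bibitem{CGG} Y.-S. Chen, T. Giletti and J.-S. Guo, Persistence of preys in a diffusive three species predator-prey system with a pair of strong-weak competing preys, J. Differential Equations 281 (2021), 341--378. Theorem numbers refer to arXiv:2008.11939.

\bibitem{CG} Y.-S. Chen and J.-S. Guo, Traveling wave solutions for a three-species predator-prey model with two aborigine preys, Japan J. Indust. Appl. Math. 38 (2021), 455--471.

\bibitem{DGGS} A. Ducrot, T. Giletti, J.-S. Guo and M. Shimojo, Asymptotic spreading speeds for a predator-prey system with two predators and one prey, Nonlinearity 34 (2021), 669--704.

\bibitem{GG} T. Giletti and J.-S. Guo, Forced waves of a three species predator-prey system with a pair of weak-strong competing preys in a shifting environment, arXiv:2212.04301.

\bibitem{Goh} B. S. Goh, Global stability in many-species systems, Amer. Natur. 111 (1977), 135--143.

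\bibitem{GNOW} J.-S. Guo, K.-I. Nakamura, T. Ogiwara and C.-C. Wu, Traveling wave solutions for a predator-prey system with two predators and one prey, Nonlinear Anal. Real World Appl. 54 (2020), 103111.

\bibitem{GS} J.-S. Guo and M. Shimojo, Convergence to traveling waves in reaction-diffusion systems with equal diffusivities, J. Differential Equations 375 (2023), 156--171.

\bibitem{HS} M. Holzer and A. Scheel, A slow pushed front in a Lotka--Volterra competition model, Nonlinearity 25 (2012), 2151--2179.

\bibitem{HH} W. Huang and M. Han, Non-linear determinacy of minimum wave speed for a Lotka--Volterra competition model, J. Differential Equations 251 (2011), 1549--1561.

\bibitem{K} Y. Kan-on, Fisher wave fronts for the Lotka--Volterra competition model with diffusion, Nonlinear Anal. 28 (1997), 145--164.

\bibitem{LLW} M. A. Lewis, B. Li and H. F. Weinberger, Spreading speed and linear determinacy for two-species competition models, J. Math. Biol. 45 (2002), 219--233.

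\bibitem{Ma} S. Ma, Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem, J. Differential Equations 171 (2001), 294--314.

\bibitem{MXZ} S. Ma, D. Xiao and M. Zhou, Sharp thresholds for linear determinacy and zero wave speed in Lotka--Volterra competition-diffusion systems, arXiv:2610.16748.

\bibitem{Sch} S. J. Schreiber, Criteria for $C^r$ robust permanence, J. Differential Equations 162 (2000), 400--426.

\bibitem{SX} H. Shu and D. Xiao, Fastest-species selection in critical multispecies competition-diffusion systems via an entropy approach, arXiv:2608.24253.

\bibitem{WL} G. S. K. Wolkowicz and Z. Lu, Global dynamics of a mathematical model of competition in the chemostat: general response functions and differential death rates, SIAM J. Appl. Math. 52 (1992), 222--233.

\end{thebibliography}
\end{document}
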